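# Landau levels in static optical lattices of unlimited size

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strained static optical lattice has Landau levels without any driving, but the pseudo-magnetic field that can be kept uniform falls off as the inverse of the sample size. We show that this restriction can be removed. A honeycomb lattice with a periodic array of four-site holes and an explicit pattern of bounded positive hoppings has an exactly flat, gapped zeroth Landau level on the infinite plane. We prove that, as the holes are moved apart, its bands and wave functions converge to those of Dirac particles in a perfectly uniform field. The field is set by the density of holes alone, and for the densest array considered the gap exceeds 0.85 times the hopping. We also prove that a scalar potential made of seven static standing waves has arbitrarily sharp Landau levels on the whole plane.

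---

A uniform magnetic field collects the states of a two-dimensional particle into Landau levels. Their degeneracy grows with the area, while their spacing stays fixed. Both properties are needed for quantum Hall phases to exist in the thermodynamic limit.

Neutral atoms can be given such a field by periodic driving [1] or by optically coupling internal states [2–4], at the price of heating or photon scattering. Tian, Endres and Pekker [5] proposed a static alternative modeled on strained graphene [6]. Offsetting the three beams of a honeycomb lattice of wavelength $\lambda$ gives a pseudo-magnetic field with 80% uniformity over a sample of radius $R_0$. Its strength, however, is limited to $B\approx2.7/(\lambda R_0)$, so the Landau gap closes as $R_0^{-1/2}$.

Other work on strain shares this scaling. It includes a scheme based on density-assisted tunneling [7], continuum and rigorous treatments [8], and maximally strained triangles [9]. The triangles have exactly flat levels [10], but their field is again inversely proportional to their side. Periodic strain extends over any area but gives a field of alternating sign [11]. Strain and moiré superlattices can imitate a lowest Landau level [12], though with a nonuniform effective field.

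In this Letter we construct static lattices in which a uniform pseudo-magnetic field and its Landau gaps are independent of the sample size. The main construction stays within the nearest-neighbor honeycomb model of Ref. [5] and returns the flux through small holes. A second construction needs only standing waves and is proved for the continuum Schrödinger equation. The proofs are in the Supplement.

*Why strain limits the field –* Consider
$$H=-\sum_{\langle a,b\rangle}t_{ab}\,\big(|a\rangle\langle b|+|b\rangle\langle a|\big),\qquad t_{ab}>0, \tag{1}$$
where $a$ and $b$ run over the sublattices $\mathcal A$ and $\mathcal B$. Slowly varying hoppings displace the two Dirac points oppositely, and the displacement acts as a vector potential $\pm\vec A$. Each Dirac point is confined to a triangle in the Brillouin zone [13], so $|\vec A|$ is bounded. Stokes' theorem then gives $B\le2\max|\vec A|/R_0$ for a uniform field on a disc.

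This argument fails if the sample has holes. A narrow tube carrying exactly one flux quantum is a Dirac string, which can cancel the flux of a smooth background without being seen. This mechanism is known from optical flux lattices and dark-state lattices [2–4]. The task is to build such a string from positive hoppings, and to show that its core does not spoil the levels by binding states or mixing the valleys.

*A prescription for an unbounded sample –* Take the bond length as the unit of length, and write $z=x+iy$ and $\omega=e^{2\pi i/3}$. Sublattice $\mathcal A$ is a triangular lattice $\Gamma$ containing the origin, and the neighbors of $a$ are $a+\omega^j$, $j=0,1,2$. Fix an integer $N\ge3$.

First, remove each site of the superlattice $N\Gamma$ together with its three neighbors. Second, on the remaining bonds set
$$t_{ab}=t\,\frac{g(b)}{g(a)},\qquad g=|\Psi|,\qquad \Psi(z)=\sigma(z)\,e^{-B|z|^2/4},\qquad B=\frac{4\pi}{3\sqrt3\,N^2}. \tag{2}$$
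Here $\sigma$ is the Weierstrass sigma function of $N\Gamma$, and $B$ corresponds to one flux quantum per supercell.

For $\ell\in N\Gamma$ one has $\sigma(z+\ell)=\pm\sigma(z)\exp[\tfrac12B\bar\ell(z+\ell/2)]$, so $g$ is periodic. It vanishes linearly at the centers of the holes and nowhere else. The hoppings are therefore bounded above and below, independently of $N$ and of the sample size. As $N\to\infty$ their range tends to $[2t/3,\sqrt{7/3}\,t]$.

Away from the holes, Eq. (2) gives $\vec A=(\partial_y\ln g,-\partial_x\ln g)$, and hence
$$\nabla\times\vec A=B-2\pi\sum_{\ell\in N\Gamma}\delta^2(z-\ell). \tag{3}$$
Representing a field by a weight $g$ goes back to Aharonov and Casher, and the use of $\sigma$ to Dubrovin and Novikov [14].

The shape of the hole matters. Let $w(z)=\exp[4\pi iy/(3\sqrt3)]$ be the plane wave at a Dirac point $K$. A bare flux tube would support the two zero-energy modes $w/g$ and $\bar w/g$ on $\mathcal B$, which are peaked at its core. Removing the three central $\mathcal B$ sites eliminates both.

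If the strings are invisible, the spectrum should be the relativistic ladder with $\hbar v_F=3t/2$,
$$E_n=\operatorname{sgn}(n)\,\hbar v_F\sqrt{2|n|B}=\operatorname{sgn}(n)\,\frac tN\sqrt{2\sqrt3\,\pi|n|}. \tag{4}$$

**Theorem 1.** *On the infinite lattice defined by Eqs. (1) and (2):*

*(a) For every $N\ge3$ there is an exactly flat level at $E=0$. It holds $B/\pi$ states per unit area, lies entirely on $\mathcal A$, and is separated from all other bands by a gap.*

*(b) For each $n\ge1$ there is a constant $C_n$ such that the positive bands numbered $2n-1$ and $2n$ satisfy*
$$\left|\frac{E(\vec k)}{E_n}-1\right|\le C_n\frac{\sqrt{\ln N}}{N}$$
*at every Bloch momentum. The negative bands are their mirror images. For each fixed $n$, including $n=0$, the eigenspace is spanned, to the same relative accuracy, by the states $w\,(\Psi/g)\,\varphi$ and their complex conjugates. Here $\varphi$ runs over the $n$th Landau level of the Dirac equation in the uniform field $B$.*

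*(c) For $N=3$ the gap above the zeroth level exceeds $0.85\,t$, and no hopping exceeds $1.3\,t$.*

Flat bands due to sublattice imbalance are well known [15,16], including in antidot lattices [17]. What is new is part (b), which identifies the flat band and the bands around it as the Landau levels of one uniform field extending over the whole plane. The factor $\Psi/g$ is the pure phase that gauges the strings away.

*Realization and energy scales –* The pattern suits programmable arrays of optical wells [18], where a hole is made by omitting four wells. For deep identical wells, lengthening a bond by $s$ multiplies its hopping by $e^{-\kappa s}$, with $\kappa\gg1$. Equation (2) thus calls for the small elongations $\kappa^{-1}\ln[g(a)/g(b)]$.

These can be produced by *periodic* displacements of the wells. The linearized map from periodic displacements to bond lengths is onto unless some nonzero set of bond tensions is in equilibrium at every site. Equilibrium forces equal tensions at a three-bond site and zero tension at the two-bond sites bordering a hole. The lattice is connected, so all tensions vanish. The implicit function theorem then gives the displacements for large $\kappa$.

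For comparison we use the values $\lambda=700$ nm and $t/h=868$ Hz of Ref. [5], where the bond length is $2\lambda/(3\sqrt3)$.

| Lattice | Size | $B$ ($\mu\mathrm m^{-2}$) | Gap |
|---|---|---|---|
| Offset beams [5] | 15,000 sites | 0.17 | $0.24\,t$ (205 Hz) |
| Exactly solvable triangle [10], central hopping $t$ | 15,000 sites | – | $0.38\,t$ |
| Eq. (2), $N=14$ | unlimited | 0.17 | $0.24\,t$, leading order |
| Eq. (2), $N=6$ | unlimited | 0.93 | $0.55\,t$, leading order |
| Eq. (2), $N=3$ | unlimited | 3.7 | $>0.85\,t$ (730 Hz), proved |

We have not evaluated $C_n$, so the rows $N=6$ and $N=14$ are values of Eq. (4) and not bounds. Exact flatness refers to the model (1). Longer-range hopping or unequal well depths shift each energy by at most the norm of the perturbation, which does not grow with the sample.

*Landau levels from standing waves –* Site-resolved control is not essential. The Stokes bound also fails if the Dirac points can wind around the Brillouin zone indefinitely. With $\hbar=2m=1$, consider
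$$\begin{aligned}V={}&V_0\sin^2\frac{\pi y}{d}-\frac\Delta2\cos\frac{\pi y}{d}+U(x)\\&+M\Big[\cos\frac{\pi y}{2d}\cos qx\,\cos Qx+\sin\frac{\pi y}{2d}\sin qx\,\sin Qx\Big],\end{aligned} \tag{5}$$
$$U(x)=\frac{M^2}{4\Delta}\,\frac{3\beta-(2+\beta^2)\cos2qx}{4-\beta^2},\qquad \beta=\frac{\Delta}{Q^2}.$$
The bracket is a sum of four plane standing waves, which makes seven in total.

The first term creates tubes along $x$ with tunneling $J$, and the offset $\Delta$ detunes direct tunneling between them. The grating $M$ resonantly converts a right-mover in one tube into a left-mover in the next. Right-movers on even tubes and left-movers on odd tubes form one Dirac valley, and the remaining movers form the other. The assisted tunneling carries the phase $\pm qx$, so $B=q/d$. With $u=JM/\Delta$ and $\gamma=\sqrt{1-\beta^2}$, the levels are
$$\mathcal E_n=\operatorname{sgn}(n)\sqrt{2|n|\gamma^3uQq}. \tag{6}$$

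**Theorem 2.** *Fix $0<\beta<1$, an integer $n_0\ge1$ and a small $\delta>0$. There are parameters in Eq. (5) and an energy $\mu$ with the following property. In the window $|E-\mu|\le(\mathcal E_{n_0}+\mathcal E_{n_0+1})/2$, the spectrum of $-\nabla^2+V$ on the plane lies within $\delta\,\mathcal E_1$ of the points $\mu+\mathcal E_n$, $|n|\le n_0$. Each of these levels holds exactly $B/\pi$ states per unit area.*

The transverse pattern of the grating is adapted from the driven flux rectification of Ref. [1], and the description by chiral movers from coupled-wire models [19]. Grating-assisted tunneling has been proposed for waveguide arrays [20], where the grating axis plays the role of time. Here that axis lies in the Landau plane, and nothing is driven.

*Observable signatures –* Both theorems fix the number of states in a level exactly. For single-component fermions at zero temperature, successive incompressible plateaus therefore differ in density by exactly $B/\pi$, even when the levels have a residual width. In the perforated lattice this is two atoms per hole. The atoms added across $E=0$ occupy only $\mathcal A$ sites, which site-resolved imaging can test.

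*Interaction effects –* Lieb's theorem [16] states that the half-filled repulsive Hubbard model on a connected bipartite lattice with an even number of sites has a unique ground-state multiplet. Its total spin is half the sublattice imbalance. On any torus of our perforated lattice this is spin one per hole, at every repulsion strength. That is exactly the moment of a fully polarized zeroth level. It is a bulk moment, unlike the edge-compensated magnetization of a strained flake [21].

*Outlook –* The trade-off between field strength and sample size is not a property of static lattices as such. The perforated lattice avoids it with a gap comparable to the hopping, but requires control of individual wells. The standing-wave lattice avoids it with plane beams, but our proof covers only a regime in which its gap is a small fraction of $J$. Combining a few-beam geometry with a large gap remains open, as does the many-body problem at fractional filling.

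---

# Supplement

## I. Proof of Theorem 1

Let $r$ be the distance to the nearest point of $N\Gamma$. By scaling, $g(z)=Ng_1(z/N)$ with $g_1$ independent of $N$. Hence $g/r$ is bounded above and below uniformly in $N$. Define
$$(SF)(a)=\sum_jF(a+\omega^j),\qquad (S^T\Phi)(b)=\sum_j\Phi(b-\omega^j).$$
Write a state as $\psi=g\Phi$ on $\mathcal A$ and $\psi=F/g$ on $\mathcal B$, and extend $F$ by zero to the removed sites. Then $SF$ vanishes at the removed $\mathcal A$ sites, and on surviving sites
$$(H\psi)(a)=-t\,SF(a)/g(a),\qquad (H\psi)(b)=-t\,g(b)\,S^T\Phi(b). \tag{S1}$$
Since $w(z+\omega^j)=\omega^jw(z)$, Taylor expansion gives
$$S(wf)=3w\,\bar\partial f+O(\nabla^2f),\qquad S^T(wf)=-3w\,\partial f+O(\nabla^2f). \tag{S2}$$
The Fourier symbol $s(\vec p)$ of $S$ vanishes only at $\pm K$, and $|s(\vec p)|\ge\text{const}\times\operatorname{dist}(\vec p,\pm K)$.

*The zeroth level –* Let $F$ be a Bloch function with $SF=0$. Then $F$ is a combination of $w$ and $\bar w$. It vanishes at $1,\omega,\omega^2$, so $F=0$. At every Bloch momentum, the block of $H$ from the $N^2-3$ sites of $\mathcal B$ to the $N^2-1$ sites of $\mathcal A$ is therefore injective. The kernel of $H$ is two-dimensional and lies on $\mathcal A$. The smallest singular value of the block is positive and continuous on the Brillouin zone, so it has a positive minimum. This proves (a).

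*An inequality at a hole –* Let $G$ be the inverse Fourier transform of $1/s$. For finitely supported $F$ one has $F(b)=\sum_aG(b-a)\,SF(a)$. We use the known asymptotics [22]
$$G(z)=\frac{\sqrt3}{2\pi}\left[\frac{w(z)}{z}+\frac{\bar w(z)}{\bar z}\right]+O(|z|^{-2}). \tag{S3}$$
Define
$$(LF)(b)=\tfrac13\sum_j\big[w(b)\,\bar\omega^j+\bar w(b)\,\omega^j\big]F(\omega^j).$$
This map reproduces $w$ and $\bar w$. On the three sites $\omega^j$, the difference $F-LF$ equals $SF(0)/3$.

**Lemma.** *If $F$ vanishes at $1,\omega,\omega^2$ and for $|b|>R$, then*
$$\sum_b\frac{|F(b)|^2}{|b|^2}\le CR^2\sum_{a\ne0}\frac{|SF(a)|^2}{|a|^2}. \tag{S4}$$

*Proof.* Put $G_a(b)=G(b-a)$. Since $LF=0$,
$$F=\sum_{a\neq0}(G_a-LG_a)\,SF(a).$$
Suppose first that $|b|\le|a|/2$. By (S3), at $b$ and at the three sites $\omega^j$ the function $G_a$ equals one fixed combination of $w$ and $\bar w$, up to $O(|b|/|a|^2)$. That combination cancels in $G_a-LG_a$. If $|b|>|a|/2$, use instead $G_a=O(1/|a-b|)$, $LG_a=O(1/|a|)$ and $|a-b|\le3|b|$. In both cases
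$$|(G_a-LG_a)(b)|\le \frac{C\,|b|}{|a|\,|a-b|}.$$
Thus $|F|/|b|$ is bounded by the convolution of $|SF|/|a|$ with $C/|z|$, restricted to $|z|\le2R+1$. This kernel has $\ell^1$ norm $O(R)$, and Young's inequality gives (S4). ∎

*Trial states –* Let $c=-\partial-B\bar z/4$ and $c^\dagger=\bar\partial-Bz/4$, so that $[c,c^\dagger]=B/2$. The Dirac operator in the uniform field is
$$D(\varphi_{\mathcal A},\varphi_{\mathcal B})=-3t\,(c^\dagger\varphi_{\mathcal B},\,c\,\varphi_{\mathcal A}).$$
Require $w(\Psi/g)\varphi$ to have Bloch momentum $\vec k$. This is the magnetic boundary condition for one flux quantum, so each $E_n$ is a simple eigenvalue. Normalize its eigenfunction $\varphi$ to unit mean square. It is a smooth function of $z/N$, with bounds uniform in $\vec k$.

Work in the supercell centered on the origin. Let $\zeta$ be a fixed smooth function of $z/N$, supported inside the cell and equal to one near the origin.

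On $\mathcal B$, take $f=\Psi\varphi_{\mathcal B}$. Then $\bar\partial f=\Psi c^\dagger\varphi_{\mathcal B}$, $\nabla^2f=O(1/N)$ and $f(\omega^j)=O(1)$. Set
$$F=wf-\zeta\,L(wf).$$
On the removed sites $F=S(wf)(0)/3$, which is $O(1/N)$ because $\Psi(0)=0$. Reset these three values to zero. Since $S$ annihilates $w$ and $\bar w$, Eq. (S2) gives
$$F=wf+O(1),\qquad SF=3w\Psi\,c^\dagger\varphi_{\mathcal B}+O(1/N). \tag{S5}$$

On $\mathcal A$, take $f=\varphi_{\mathcal A}/\bar\Psi$, for which $\partial f=-c\varphi_{\mathcal A}/\bar\Psi$ away from the origin. Split off the pole:
$$f=\varphi_{\mathcal A}(0)\,\zeta/\bar z+f_1.$$
Here $\bar zf_1$ is a smooth function of $z/N$ that vanishes at the origin, so $\nabla^2f_1=O(N^{-1}r^{-2})$. The lattice version of the pole is
$$Y(a)=-\frac{2\pi}{3\sqrt3}\sum_j\omega^j\,G(\omega^j-a)=\frac{w(a)}{\bar a}+O(r^{-2}).$$
It satisfies $S^TY=0$ on all surviving sites. Consequently
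$$S^T(\zeta Y)(b)=\sum_j[\zeta(b-\omega^j)-\zeta(b)]\,Y(b-\omega^j)=-3w\,\partial\zeta/\bar b+O(N^{-3}).$$
Setting $\Phi=\varphi_{\mathcal A}(0)\,\zeta Y+wf_1$, we obtain
$$\Phi=wf+O(r^{-2}),\qquad S^T\Phi=3w\,c\varphi_{\mathcal A}/\bar\Psi+O(N^{-1}r^{-2}). \tag{S6}$$

Insert (S5) and (S6) into (S1), and use $g/\bar\Psi=\Psi/g$ and $E_n=O(t/N)$. This gives
$$\psi=w\,(\Psi/g)\,\varphi+O(1/r),\qquad (H-E_n)\psi=O\big(t/(Nr)\big).$$
Over one supercell, $\sum r^{-2}=O(\ln N)$ and $\|\psi\|^2$ is of order $N^2$. Hence
$$\|(H-E_n)\psi\|\le C\,t\,N^{-2}\sqrt{\ln N}\;\|\psi\|. \tag{S7}$$
The complex conjugate of the trial state at $-\vec k$ is a second trial state at $\vec k$. Their normalized overlap tends to zero, because $w^2$ averages to zero on the lattice scale. For large $N$, at least two eigenvalues therefore lie within $O(tN^{-2}\sqrt{\ln N})$ of each $E_n$.

*Absence of other states –* Let $\xi=z/N$, and let $\langle\cdot\rangle$ denote the average over a supercell. By (S1), the numbers $(NE/t)^2$ for $E>0$ are the min–max values of $\mathcal Q/\mathcal N$, where
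$$\mathcal N=\langle|F|^2/g_1^2\rangle,\qquad \mathcal Q=\langle|N\,SF|^2/g_1^2\rangle,$$
and removed sites contribute zero. Take any sequence $N\to\infty$, with arbitrary Bloch momenta, along which $\mathcal N$ and $\mathcal Q$ stay bounded.

Since $g_1$ is bounded above, the Fourier coefficients of $F$ on the full lattice obey
$$\sum_{\vec p}|\hat F(\vec p)|^2\,\big(1+N^2|s(\vec p)|^2\big)\le C.$$
Modes farther than $P/N$ from $\pm K$ thus carry weight $O(P^{-2})$, and the number of remaining modes is bounded for fixed $P$. Pass to a subsequence along which each rescaled momentum $N(\vec p\mp K)$ and its coefficient converge. Then $F$ tends in mean square to $wf_+(\xi)+\bar wf_-(\xi)$, with Bloch functions $f_\pm\in H^1$. The Fourier coefficients of $N\,SF$ in the two valleys converge to those of $3\bar\partial f_+$ and $3\partial f_-$.

For $|\xi|>\epsilon$ the weight $g_1^{-2}$ is bounded and continuous, and intervalley cross terms average to zero. The part of $\mathcal N$ from this region therefore converges to the corresponding part of
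$$\mathcal N_\infty=\big\langle(|f_+|^2+|f_-|^2)/g_1^2\big\rangle .$$
Letting $\epsilon\to0$ shows that $\mathcal N_\infty$ is finite. Weak lower semicontinuity on the same regions gives
$$\liminf\mathcal Q\ge\mathcal Q_\infty=9\,\big\langle(|\bar\partial f_+|^2+|\partial f_-|^2)/g_1^2\big\rangle .$$

It remains to show that no norm is lost in the hole. Apply (S4) to $F$ times a smooth cutoff that equals one for $|\xi|<\epsilon$ and zero for $|\xi|>2\epsilon$. The result is
$$\mathcal N\big|_{|\xi|<\epsilon}\le C\epsilon^2\mathcal Q+C\,\mathcal N\big|_{\epsilon/2<|\xi|<3\epsilon}.$$
As $N\to\infty$, the last term tends to $C$ times the part of $\mathcal N_\infty$ in the annulus, which vanishes as $\epsilon\to0$. Thus $\mathcal N\to\mathcal N_\infty$.

Now use the rescaled ($N=1$) versions of $\Psi$ and $c$. The functions $\varphi=f_+/\Psi$ and $\varphi=\bar f_-/\Psi$ lie in $L^2$, and $c^\dagger\varphi$ agrees with an $L^2$ function away from the origin. The difference is an $H^{-1}$ distribution supported at a point, which in two dimensions must vanish. So $\varphi$ is in the form domain of $cc^\dagger$. The limiting quotient is therefore that of two copies of $9cc^\dagger$. Its eigenvalues are $(NE_n/t)^2=2\sqrt3\,\pi n$ for $n\ge1$, each occurring twice.

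Apply this to the lowest $m$ positive-energy eigenvectors, whose quotients are bounded by (S7). Because $\mathcal N$ converges for all their linear combinations, the limits span an $m$-dimensional space. By min–max, the $m$th positive eigenvalue is at least $(1-o(1))E_{\lceil m/2\rceil}$. This is uniform in $\vec k$, since the sequence of momenta was arbitrary.

The pairs found from (S7) therefore exhaust the low-energy spectrum. Neighboring levels are separated by order $t/N$, so (S7) also places the trial states within relative distance $O(\sqrt{\ln N}/N)$ of the eigenspaces. Sublattice symmetry gives the negative bands, and enlarging $C_n$ covers small $N$. This proves (b).

*The case $N=3$ –* The surviving $\mathcal A$ sites have $r^2=3$ or $9$, and the surviving $\mathcal B$ sites have $r^2=4$ or $7$. In $\sum_a|SF|^2$, drop the terms from the site $a=3$ and its translates. The lattice then splits into twelve-site rings, each with a central $\mathcal A$ site bonded to three of its six $\mathcal B$ sites. Each ring contributes
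$$\sum_{m\in\mathbb Z_6}|F_m+F_{m+1}|^2+|F_0+F_2+F_4|^2 .$$
On vectors that are constant on even and on odd $m$, this form is $\begin{pmatrix}5&2\\2&2\end{pmatrix}$, with eigenvalues $1$ and $6$. Its other eigenvalues are $1,1,3,3$. Hence $\sum|SF|^2\ge\sum|F|^2$, and the gap is at least $t\,\min_{\mathcal B}g/\max_{\mathcal A}g$.

Sixfold symmetry gives
$$\ln\frac{\sigma(z)}z=-\sum_{m\ge1}\frac{z^{6m}}{6m}\sum_{\ell\ne0}\ell^{-6m}.$$
The shortest period has length $\ell_0=3\sqrt3$, and $\sum_{\ell\neq0}|\ell_0/\ell|^6<6.5$. For $|z|\le3$ it follows that
$$|\ln(\sigma/z)|\le\tfrac{6.5}{6}\ln\tfrac{27}{26}<0.041 .$$
At $r^2=3,4,7,9$, the function $re^{-Br^2/4}$ equals $1.416,\ 1.529,\ 1.653,\ 1.639$. The gap is thus at least $(1.528/1.639)\,e^{-0.082}\,t>0.85\,t$. The largest hopping is at most $(1.654/1.415)\,e^{0.082}\,t<1.3\,t$. This proves (c). ∎

## II. Proof of Theorem 2

We take $Q/q$ to be an integer, so that $V$ is periodic, and work on a commensurate torus. All estimates are independent of its size and so carry over to the plane. We set $M^2=J\Delta$ and choose, in this order, $\nu=\gamma Qq/u$ small, $J/\Delta$ small, and $V_0$ large.

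*Reduction to tubes –* As $V_0\to\infty$, the lowest band of $p_y^2+V_0\sin^2(\pi y/d)$ is $e_0-2J\cos k_yd+o(J)$, with $J$ exponentially small. The next band recedes, and the Bloch functions converge uniformly in $k_y$ to sums of Gaussians of vanishing width [23,24].

Keep $\Delta$, $M$, $Q^2$ and $q^2$ proportional to $J$. The other terms of $V$ are then $O(J)$. Their projection on the band equals their value at $y=jd$ up to $o(J)$, and their coupling to higher bands shifts energies by $O(J^2)$. By min–max, the eigenvalues within $O(J)$ of $e_0$ agree to $o(J)$ with those of $\mu+H_0+W$, where
$$H_0=p^2-k_j^2,\qquad W=T+\operatorname{Re}\big[M_j(x)e^{iQx}\big]+U(x).$$
Here $p=-i\partial_x$, $T$ is the hopping $-J$ between adjacent tubes, and $\mu=e_0+Q^2(1+\beta^2)/4$. On even and odd tubes, $k_j=k_{e,o}=Q(1\pm\beta)/2$. For $j=0,1,2,3$ modulo 4,
$$M_j=M\,(\cos qx,\ -i\sin qx,\ -\cos qx,\ i\sin qx).$$
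It suffices to treat this model. In units with $Q=1$ we let $J\to0$ at fixed $\nu$. Then $M$ is of order $J^{1/2}$, while $u$ and $q$ are of order $J^{3/2}$.

*Elimination of nonresonant momenta –* Let $P$ project on momenta within $\Lambda=\min(k_o,k_e-k_o)/10$ of $\pm k_j$ in tube $j$, and let $\bar P=1-P$. On the range of $P$ write
$$\psi_j=\sum_{\eta=\pm}e^{i\eta(-1)^jk_jx}\varphi_{\eta j}.$$
This identifies $P$ with the projector $\Pi$ on envelopes with $|p|\le\Lambda$.

The $P$ block of $(H_0+W-iu)^{-1}$ is the inverse of the Schur complement
$$\Sigma=P(H_0+W-iu)P-PW\bar P\,\big[\bar P(H_0+W-iu)\bar P\big]^{-1}\bar PWP .$$
Since $\bar PH_0^{-1}$ is bounded, the inner inverse can be expanded in $W-iu$. Terms with an odd number of gratings and no hop vanish, because the transfers $Q$ and $3Q$ differ from $0$ and $2k_j$. A single hop without a grating vanishes because $k_e\ne k_o$. Up to $O(J^2)$, only $U$ and the following two processes remain.

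Two gratings with opposite momentum transfers give the shift
$$h_j=-\frac{|M_j|^2}4\sum_\pm\frac1{(k_j\pm Q)^2-k_j^2}=\frac{|M_j|^2}{2(4k_j^2-Q^2)},$$
where $4k_{e,o}^2-Q^2=\pm\Delta(2\pm\beta)$. The function $U$ in Eq. (5) equals $-(k_oh_e+k_eh_o)/Q$. Hence $h_j+U=2(-1)^jk_j\,\alpha(x)$, with $\alpha=(h_e-h_o)/(2Q)$.

One grating and one hop transfer the momentum $Q=k_e+k_o$, and so conserve $\eta$. The two orderings have intermediate energies $\mp\Delta$. For $\eta=+$, the amplitude from an even tube to an adjacent odd one is therefore $-J(\bar M_e-\bar M_o)/(2\Delta)$. On the bonds $j\to j+1$ with $j=0,1,2,3$, this gives $-\tfrac u2e^{-iqx}$ times the signs $+,-,-,+$. Reversing the sign of the tubes $j\equiv2$ removes these signs. The valley $\eta=-$ follows by complex conjugation.

Evaluating the energy denominators at the centers of the momentum windows costs $O(J)\,p+O(Jq)$. Thus, with errors in operator norm,
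$$\Sigma=\Pi(\mathcal D-iu+p^2)\Pi+O(J)\,p+O(J^2),$$
$$\mathcal D=2\eta(-1)^jk_j\,(p+\eta\alpha)-\frac u2\sum_j\big(e^{-i\eta qx}|j+1\rangle\langle j|+\text{h.c.}\big).$$

*Comparison of spectra –* Let $\mathcal R=(\mathcal D-iu)^{-1}$. Both $\mathcal R$ and $\Sigma^{-1}$ have norm at most $1/u$. The operators $\mathcal D$ and $\Sigma$ differ from their kinetic terms by $O(J)$. It follows that $\|p\mathcal R\|$, $\|\Sigma^{-1}p\|$ and $\|(1-\Pi)\mathcal R\|$ are all $O(J/u)$, and that $\Pi\mathcal D(1-\Pi)=O(J)$. Therefore
$$\Sigma^{-1}-\Pi\mathcal R=\Sigma^{-1}\big[\Pi(\mathcal D-iu)-\Sigma\Pi\big]\mathcal R=O(J^2/u^2).$$
The other blocks of the full resolvent are $O(\|W\|/u)$, which is of the same order.

Extended by zero to a common space, the two resolvents are normal operators that differ by $O(J^2/u^2)=o(1/u)$. Hence the spectra of $H_0+W$ and $\mathcal D$ in $|E|\le u$ agree to $O(J^2)=o(u)$. The Riesz projections on isolated levels differ by less than one in norm, so they have equal rank.

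*Spectrum of $\mathcal D$ –* A gauge transformation removes $\alpha$. For $\eta=+$ and transverse Bloch phase $\vartheta$ per tube,
$$\mathcal D=\operatorname{diag}(2k_e,-2k_o)\,p-u\cos(qx+\vartheta)\,\tau_x ,$$
where the Pauli matrices $\tau$ act on even and odd tubes. In $\mathcal D\varphi=E\varphi$, substitute
$$\varphi_{e,o}=k_{e,o}^{-1/2}\exp\!\Big[\frac{iEx}4\Big(\frac1{k_e}-\frac1{k_o}\Big)\Big]\chi_{e,o},\qquad \theta=qx+\vartheta-\frac\pi2 .$$
The equation becomes exactly
$$\big(-i\nu\,\tau_z\partial_\theta+\tau_x\sin\theta\big)\chi=\frac{E}{\gamma u}\,\chi .$$
This operator anticommutes with $\tau_y$, and its square is $-\nu^2\partial_\theta^2+\sin^2\theta+\nu\,\tau_y\cos\theta$.

By the harmonic approximation theorem [24], the low eigenvalues of the square agree, up to $o(\nu)$ and with multiplicity, with the oscillator values $(2m+1)\nu\pm\nu$, $m\ge0$, at each zero of $\sin\theta$. This holds for whole bands, since all band edges are eigenvalues on a circle of length $4\pi$. Each zero thus contributes one state at each energy
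$$\operatorname{sgn}(n)\,\gamma u\sqrt{2|n|\nu}+o(u\sqrt\nu),$$
which is Eq. (6).

The energy-dependent phase in the substitution only twists the boundary condition, and it does not alter the count. To see this, deform $\beta$ to zero in $\mathcal D$ at fixed $\gamma u$ and $\gamma^2Q$. The phase disappears, while the reduced equation and its gaps stay the same.

There are $q/\pi$ zeros per unit length, one value of $\vartheta$ per two tubes, and two valleys. Each level therefore holds $q/(\pi d)=B/\pi$ states per unit area. ∎
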